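\documentclass[DIV=11]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\NN}{\mathbf N}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CSP}{\mathsf F}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pp}{pp}
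\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Nbh}{N}
\DeclareMathOperator{\Spec}{Spec}

\title{Enumerating conjugacy classes of graphical groups over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Rossmann counted the conjugacy classes of each size in graphical groups over
finite fields. We extend his formula to all finite local principal ideal rings
and determine the abscissae of convergence of the associated zeta functions.
Among Gorenstein rings, this range is optimal: over the non-principal ones, class
numbers of graphical groups encode the point counts of arbitrary schemes. So do
the numbers of characters of degree $q^2$ of graphical groups over $\FF_q$.
\end{abstract}

\section{Introduction}

\subsection{Graphical groups}

All graphs below are finite and simple, and all rings are commutative with
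identity. Let $\Gamma=(V,E)$ be a graph with $n\ge1$ vertices and $m$ edges, and
order $V$ in any way. The \textbf{graphical group} $\GG_\Gamma(R)$ of
\cite{cico} over a ring $R$ can be realised on the set $R^V\times R^E$ with the
product
\begin{equation}\label{eq:product}
(x,z)(x',z')=\bigl(x+x',\ z+z'-(x_wx'_v)_{vw\in E,\,v<w}\bigr);
\end{equation}
see \cite[\S2]{csp}. We write $\cc_j(G)$ for the number of conjugacy classes of
size $j$ in a finite group $G$, and $\kk(G)$ for the number of all classes.

The letter $\fO$ always denotes a compact discrete valuation ring, of any
characteristic, with maximal ideal $\fP$ and residue field $\FF_q$. The finite
local principal ideal rings are exactly the rings $\fO/\fP^\ell$ with
$\ell\ge1$; see \cite{Hun68}. We call $\ell$ the \textbf{level}.

\subsection{Known results: class sizes and zeta functions}

For $U\subset V$, let $\Nbh[U]$ consist of the vertices in $U$ and their
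neighbours, and let $c(U)$ be the number of components of the induced subgraph
$\Gamma[U]$.

\begin{thm}[{\cite[Thm~A]{csp}}]\label{thm:old}
For each prime power $q$,
\[
\sum_{i\ge0}\cc_{q^i}(\GG_\Gamma(\FF_q))\,Y^i
=q^m\sum_{U\subset V}(q-1)^{\card U}(Y/q)^{\card{\Nbh[U]}-c(U)}.
\]
\end{thm}

In particular, $\kk(\GG_\Gamma(\FF_q))$ is a polynomial $f_\Gamma(q)$. Its degree
is written $m+\eta(\Gamma)$. Carnevale, Prosperi and Rossmann \cite{CPR26}
recently identified $\eta(\Gamma)$ with a truncated scattering number and deduced
that computing it is NP-hard.

Higher levels are recorded by the local and global \textbf{class-counting zeta
functions}
\[
\zeta_{\Gamma,\fO}(s)=\sum_{\ell\ge0}\kk(\GG_\Gamma(\fO/\fP^\ell))\,q^{-\ell s},
\qquad
\zeta_{\Gamma,K}(s)=\sum_{I}\kk(\GG_\Gamma(\mathcal O_K/I))\,\card{\mathcal O_K/I}^{-s},
\]
where $I$ runs over the non-zero ideals of the ring of integers of a number field
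$K$. Rossmann and Voll \cite{cico} proved that $\zeta_{\Gamma,\fO}(s)$ is a
rational function of $q$ and $q^{-s}$ that depends only on $\Gamma$. For
cographs, they expressed it as a sum over flags of subsets of $V$. They deduced
that the real parts of the local poles and the global abscissa of convergence are
then integers. Their Question~1.8 asks how much of this survives for arbitrary
graphs. The problem of finding a general formula is taken up again in
\cite[\S8.4]{csp}, where the case $\ell=2$ is singled out as open. A formula for
joins of graphs was later found in \cite{joins}.

\subsection{The graph polynomials $\CSP_{\Gamma,\ell}(X,Y)$}

We replace the subsets in Theorem~\ref{thm:old} by functions $b\colon V\to\NN_0$.
For $j\ge1$, let $U_j=\{v:b(v)\ge j\}$, and let $\Gamma_j$ be the spanning
subgraph of $\Gamma$ whose edges are the $vw\in E$ with $b(v)+b(w)\ge j$. Let
$c_j$ be the number of components of $\Gamma_j$ that are disjoint from $U_j$.
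Define
\begin{equation}\label{eq:h}
h(b)=h_\Gamma(b)=\sum_{j\ge1}\bigl(n-\card{U_j}-c_j\bigr).
\end{equation}
The terms with $j>2\max b$ vanish. Write $\card b=\sum_vb(v)$. The
\textbf{class-size polynomial of level $\ell$} is
\begin{equation}\label{eq:F}
\CSP_{\Gamma,\ell}(X,Y)=\sum_{b\colon V\to\{0,\dots,\ell\}}
(X-1)^{\card{\supp b}}\,X^{m\ell+\card b-\card{\supp b}-h(b)}\,Y^{h(b)}.
\end{equation}

\begin{ex}\label{ex:levels}
\begin{enumerate}[(i)]
\item If $b$ is the indicator function of $U$, then the two relevant terms of
\eqref{eq:h} are $\card{\Nbh[U]}-\card U$ and $\card U-c(U)$. Thus
$\CSP_{\Gamma,1}(q,Y)$ is the polynomial in Theorem~\ref{thm:old}.
\item For $\ell=2$, the functions $b$ correspond to pairs
$U_2\subset U_1\subset V$. Let $c'$ be the number of components of $\Gamma[U_1]$
that miss $U_2$. Let $c''$ be the number of components of the graph on $U_2$ in
which two vertices are joined if they are adjacent or have a common neighbour in
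$U_1$. The four relevant terms of \eqref{eq:h} are
\begin{gather*}
\card{\Nbh[U_1]}-\card{U_1},\qquad \card{U_1\cup\Nbh[U_2]}-\card{U_2}-c',\\
\card{U_1\cap\Nbh[U_2]}-c'',\qquad \card{U_2}-c(U_2).
\end{gather*}
Hence $h(b)=\card{\Nbh[U_1]}+\card{\Nbh[U_2]}-c'-c''-c(U_2)$.
\end{enumerate}
\end{ex}

\subsection{Main results}

Theorem~\ref{thm:old} is the case $\ell=1$ of our first result.

\begin{thmabc}\label{thm:formula}
For all $\Gamma$, $\fO$ and $\ell$, each conjugacy class of
$\GG_\Gamma(\fO/\fP^\ell)$ has $q$-power size, and
\[
\sum_{i\ge0}\cc_{q^i}\bigl(\GG_\Gamma(\fO/\fP^\ell)\bigr)\,Y^i=\CSP_{\Gamma,\ell}(q,Y).
\]
\end{thmabc}

\begin{corabc}\label{cor:nonneg}
For fixed $\Gamma$, $\ell$ and $i$, the number
$\cc_{q^i}(\GG_\Gamma(\fO/\fP^\ell))$ belongs to $\NN_0[q-1]$.
\end{corabc}

Let $\tilde W_\Gamma(X,Y,Z)=\sum_{\ell\ge0}\CSP_{\Gamma,\ell}(X,Y)Z^\ell$. By
Theorem~\ref{thm:formula}, $\tilde W_\Gamma(q,q^{-s_1},q^{-s_2})$ is the bivariate
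conjugacy class zeta function considered in \cite[\S8]{csp}, and
$\zeta_{\Gamma,\fO}(s)=\tilde W_\Gamma(q,1,q^{-s})$. In \S\ref{s:trees}, we
choose a fan $\Sigma_V$ in $\RR^V\times\RR$ which depends on $V$ but not on $E$.

\begin{corabc}\label{cor:fan}
For each graph $\Gamma$ on $V$,
\[
\tilde W_\Gamma(X,Y,Z)=\sum_{\sigma\in\Sigma_V}(1-X^{-1})^{\card{\supp\sigma}}
\prod_{(b,\ell)}
\frac{X^{m\ell+\card b-h(b)}Y^{h(b)}Z^\ell}{1-X^{m\ell+\card b-h(b)}Y^{h(b)}Z^\ell}.
\]
Here $(b,\ell)$ runs over the primitive generators of the rays of $\sigma$, and
$\supp\sigma$ is the union of the supports of these $b$.
\end{corabc}

Theorem~\ref{thm:formula} also determines the growth of class numbers. The
\textbf{path partition number} $\pp(\Gamma)$ is the least value of $n-\card F$
over the forests $F\subset E$ with all degrees at most $2$. We need its linear
relaxation. Let $\mathcal F(\Gamma)\subset\RR^E$ be the convex hull of the
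indicator vectors of all forests. For $\xi\in\RR^E$, write
$\xi(F)=\sum_{e\in F}\xi_e$ and $\deg_\xi v=\sum_{e\ni v}\xi_e$. Define
\begin{gather*}
\pp^*(\Gamma)=\min\bigl\{n-\xi(E):\xi\in\mathcal F(\Gamma),\ \deg_\xi v\le2
\text{ for all }v\in V\bigr\},\\
\eta_\ell(\Gamma)=\max_{b\colon V\to\{0,\dots,\ell\}}\bigl(\card b-h(b)\bigr),
\qquad
\beta(\Gamma)=\sup_{\ell\ge1}\frac{\eta_\ell(\Gamma)+1}{\ell}.
\end{gather*}

\begin{thmabc}\label{thm:poles}
\begin{enumerate}[(i)]
\item The abscissa of convergence of $\zeta_{\Gamma,\fO}(s)$ is
$m+\pp^*(\Gamma)$, and this number is a pole.
\item The abscissa of convergence of $\zeta_{\Gamma,K}(s)$ is $m+\beta(\Gamma)$.
\item As $\Gamma$ ranges over connected graphs, the values of $\pp^*(\Gamma)$
are exactly the rational numbers $\ge1$, and the values of $\beta(\Gamma)$ are
exactly the rational numbers $\ge2$.
\item For each $r\ge1$, there is a graph on $17r-7$ vertices for which
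$\pp^*(\Gamma)$ has denominator $2^r$.
\end{enumerate}
\end{thmabc}

Thus the global abscissa need not be an integer, and the real parts of local
poles need not be half-integers; cf.\ \cite[Question~1.8]{cico}. By (iv), a
formula such as Corollary~\ref{cor:fan} must involve factors $1-X^aY^{a'}Z^\ell$
with $\ell$ exponentially large in $n$. In the formula for cographs, $\ell=1$
suffices.

The best one could hope for is an analogue of Theorem~\ref{thm:formula} for every
finite local ring. No such analogue exists. Recall that a finite local ring
$(R,\fm)$ is \textbf{Gorenstein} if $(0:\fm)$ is one-dimensional over $R/\fm$.
Its \textbf{embedding dimension} is $e=\dim\fm/\fm^2$. Principal ideal rings are
Gorenstein, and they are characterised by $e\le1$. Put
\[
\Lambda=\ZZ\bigl[X^{\pm1},\ (X^j-1)^{-1}:j\ge1\bigr].
\]

\begin{thmabc}\label{thm:wild}
Let $S$ be a scheme of finite type over $\ZZ$, and fix $\ell$ and $e\ge2$. There
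are graphs $\Theta_1,\dots,\Theta_r$ and $\lambda_1,\dots,\lambda_r\in\Lambda$
such that
\[
\card{S(\FF_q)}=\sum_{j=1}^r\lambda_j(q)\,\kk(\GG_{\Theta_j}(R))
\]
for all prime powers $q$ and all finite local Gorenstein rings $R$ of length
$\ell$ and embedding dimension $e$ with residue field $\FF_q$.
\end{thmabc}

This applies, for instance, to $R=\FF_q[s,t]/(s^2,t^2)$. For a finite local ring
$R$, let $R_f$ be its unramified extension of degree $f$. That is,
$R_f=R[t]/(g)$ for a monic $g$ of degree $f$ that is irreducible modulo $\fm$.

\begin{corabc}\label{cor:dichotomy}
Let $R$ be a finite local Gorenstein ring with residue field $\FF_q$. Then
$\kk(\GG_\Gamma(R_f))$ is a polynomial in $q^f$ for every graph $\Gamma$ if and
only if $R$ is a principal ideal ring.
\end{corabc}

The same method answers \cite[Question~1.10]{csp}, which asks how the number
$\ch(\Gamma,i;q)$ of irreducible characters of degree $q^i$ of
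$\GG_\Gamma(\FF_q)$ depends on $q$.

\begin{thmabc}\label{thm:chars}
\begin{enumerate}[(i)]
\item If $i\le1$, then $\ch(\Gamma,i;q)$ is a polynomial in $q$ for every
$\Gamma$.
\item Let $i\ge2$ and let $S$ be a scheme of finite type over $\ZZ$. There are
graphs $\Theta_1,\dots,\Theta_r$ and $\lambda_1,\dots,\lambda_r\in\Lambda$ with
$\card{S(\FF_q)}=\sum_j\lambda_j(q)\ch(\Theta_j,i;q)$ for all prime powers $q$.
\end{enumerate}
\end{thmabc}

\subsection{Related work: minors, spanning trees and universality}

The work closest to Theorem~\ref{thm:formula} is \cite{joins}. There, the ideals
of minors of the matrices that govern centralisers are shown to be generated by
monomials attached to ``nilpotent animations''. These are the parent maps of
rooted forests. Together with the theory of elementary divisors, that description
offers a second route to Theorem~\ref{thm:formula}, with $h$ in the form
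\eqref{eq:tree}, and so to Corollary~\ref{cor:nonneg}. Our proof avoids minors and
gives the closed expression \eqref{eq:h}. The use of fans in this subject comes
from \cite{cico}. The duality behind Theorem~\ref{thm:poles} is the one used by
Held and Karp \cite{HK70} for the travelling salesman problem.

Theorems~\ref{thm:wild} and~\ref{thm:chars} are modelled on the theorem of Belkale
and Brosnan \cite{BB03} on symmetric matrices with support constraints. Like
theirs, our proofs rest on von Staudt's constructions; cf.\ also \cite{Mne88}.
Stembridge \cite{Ste98} had earlier used the Fano plane to obtain a
non-polynomial count of matrices with prescribed zeros. That character counts
might be wild was suggested in \cite[\S1.6]{csp}.

Rossmann \cite{density} expressed $\card{S(\FF_q)}$, modulo any fixed power of
$q$, in terms of class numbers of Baer group schemes over $\FF_q$. He asked
whether such congruences can be improved to equalities. For class numbers,
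Theorem~\ref{thm:wild} shows that they can; see Remark~\ref{rem:baer}.

\subsection{Open problems}

We do not classify the non-Gorenstein local rings with polynomial class numbers.
Some exist (Remark~\ref{rem:square}), so the hypothesis in
Corollary~\ref{cor:dichotomy} is needed. Also, while \eqref{eq:F} involves no
choices, we know of no canonical choice for the fan $\Sigma_V$.

\subsection{Overview}

After describing centralisers in \S\ref{s:centralisers}, we prove
Theorem~\ref{thm:formula} in \S\ref{s:proof}. In \S\ref{s:trees}, we express $h$
through spanning trees and deduce Corollaries~\ref{cor:nonneg}
and~\ref{cor:fan}. Theorem~\ref{thm:poles} is proved in \S\ref{s:degrees}.
Section~\ref{s:wild} treats non-principal rings, and \S\ref{s:chars} treats
characters.

\subsection{Notation}

Inclusions ``$\subset$'' may be equalities. We write $\Gamma\oplus\Gamma'$ for a
disjoint union. The cone $\Gamma\vee\bullet$ is obtained from $\Gamma$ by adding a
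vertex $o$ adjacent to all of $V$. For $U\subset V$, the edge set of $\Gamma[U]$
is $E[U]$. The sum of the entries of a vector $x$ is $\card x$.

\section{Centralisers and orthogonal labellings}\label{s:centralisers}

Let $R$ be a finite ring. For $x\in R^V$, put
\[
C(x)=\{y\in R^V: x_vy_w=x_wy_v\text{ for all }vw\in E\}.
\]
Call $u,u'\in R^2$ \textbf{orthogonal} if $\det(u,u')=0$. An \textbf{orthogonal
labelling} of $\Gamma$ is a map $V\to R^2$ under which adjacent vertices receive
orthogonal vectors. Let $P_\Gamma(R)$ be the number of these.

\begin{lemma}\label{lem:basic}
The class of $(x,z)\in\GG_\Gamma(R)$ has size $\card{R^V:C(x)}$. Moreover,
$\kk(\GG_\Gamma(R))=\card R^{m-n}P_\Gamma(R)$.
\end{lemma}
\begin{proof}
By \eqref{eq:product}, the commutator of $(x,z)$ and $(y,z')$ is
$(0,(x_vy_w-x_wy_v)_{vw\in E,\,v<w})$. So the centraliser of $(x,z)$ is
$C(x)\times R^E$. Summing reciprocal class sizes over the group gives
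$\kk(\GG_\Gamma(R))=\card R^{m-n}\sum_x\card{C(x)}$. The last sum is
$P_\Gamma(R)$, via the labellings $v\mapsto(x_v,y_v)$.
\end{proof}

\begin{rem}
For $R\ne0$, orthogonality defines a graph on $R^2$ which has a loop at every
vertex and is connected but not complete. By \cite{DG00}, counting homomorphisms
into any fixed such graph is \#P-hard. Hence computing $\kk(\GG_\Gamma(R))$ from
$\Gamma$ is \#P-hard for each fixed finite ring $R\ne0$. In particular, computing
$f_\Gamma$ is \#P-hard; NP-hardness was shown in \cite{CPR26}.
\end{rem}

\section{Proof of Theorem~\ref{thm:formula}}\label{s:proof}

Let $R=\fO/\fP^\ell$ and let $\pi$ generate $\fP$. The \textbf{type} of
$x\in R^V$ is the function $b$ defined by $\card{Rx_v}=q^{b(v)}$.

\begin{lemma}\label{lem:size}
If $x$ has type $b$, then $\card{R^V:C(x)}=q^{h(b)}$.
\end{lemma}
\begin{proof}
Lift each $x_v$ to some $\tilde x_v\in\fO$ of valuation exactly $\ell-b(v)$. For
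$x_v=0$, take $\tilde x_v=\pi^\ell$. Let $L$ be the preimage of $C(x)$ in $\fO^V$,
so that the index to be found is $\card{\fO^V:L}$. Substitute
$t_v=\pi^\ell y_v/\tilde x_v$. This maps $\fO^V$ isomorphically onto
$L_0=\prod_v\fP^{b(v)}$. We have
\[
\tilde x_vy_w-\tilde x_wy_v=\pi^{-\ell}\tilde x_v\tilde x_w\,(t_w-t_v),
\]
and $\pi^{-\ell}\tilde x_v\tilde x_w$ has valuation $\ell-b(v)-b(w)$. So the
substitution maps $L$ onto
\[
L_1=\bigl\{t\in L_0: t_v\equiv t_w \bmod \fP^{b(v)+b(w)}\text{ for all }vw\in E\bigr\}.
\]

Fix a set of representatives for $\fO/\fP$ that contains $0$. Expand each
$t\in\fO^V$ as $\sum_{j\ge1}t^{(j)}\pi^{j-1}$, where the entries of $t^{(j)}$ are
representatives. Two elements of $\fO$ are congruent modulo $\fP^a$ if and only if
their first $a$ digits agree. Therefore $t\in L_1$ if and only if, for each $j$,
the vector $t^{(j)}$ vanishes on $U_j$ and is constant on each component of
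$\Gamma_j$.

These conditions are independent for different $j$, and they are void for
$j>2\ell$. They leave $q^{c_j}$ of the $q^n$ possible vectors $t^{(j)}$. Hence
$\card{\fO^V:L_1}=q^{\sum_j(n-c_j)}$. Since
$\card{\fO^V:L_0}=q^{\card b}=q^{\sum_j\card{U_j}}$, we obtain
$\card{\fO^V:L}=\card{L_0:L_1}=q^{h(b)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
There are $(q-1)^{\card{\supp b}}q^{\card b-\card{\supp b}}$ vectors $x$ of type
$b$, and there are $q^{m\ell}$ choices for $z$. The resulting elements $(x,z)$
form a union of conjugacy classes. Each of these has size $q^{h(b)}$ by
Lemmas~\ref{lem:basic} and~\ref{lem:size}. Divide by $q^{h(b)}$ and sum over $b$.
\end{proof}

\section{Spanning trees and zeta functions}\label{s:trees}

Given $b$, put $b(o)=0$ and assign the \textbf{weight} $b(v)+b(w)$ to each edge
$vw$ of $\Gamma\vee\bullet$. Let $\mu(b)$ be the largest total weight of a
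spanning tree of $\Gamma\vee\bullet$. We root each such tree $T$ at $o$ and write
$p_T(v)$ for the parent of $v\in V$.

\begin{prop}
For each $b\colon V\to\NN_0$,
\begin{equation}\label{eq:tree}
h(b)=\mu(b)-\card b=\max_T\sum_{v\in V}b(p_T(v)).
\end{equation}
\end{prop}
\begin{proof}
Let $E_j$ be the set of edges of $\Gamma\vee\bullet$ of weight at least $j$. It
consists of the edges of $\Gamma_j$ and the edges from $o$ to $U_j$. The spanning
subgraph with edge set $E_j$ thus has $n+1$ vertices and $c_j+1$ components. A
spanning tree $T$ therefore has weight
$\sum_{j\ge1}\card{T\cap E_j}\le\sum_{j\ge1}(n-c_j)$. Equality holds when $T$ is
built greedily in order of decreasing weight, since $T\cap E_j$ is then a maximal
forest in $E_j$ for each $j$. This proves the first equation. The second holds
because the edges of $T$ are the pairs $\{v,p_T(v)\}$ with $v\in V$.
\end{proof}

We use \eqref{eq:tree} to define $h(b)$ for all real $b\ge0$. Then $h(ab)=ah(b)$
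for $a\ge0$.

\begin{proof}[Proof of Corollary~\ref{cor:nonneg}]
At most $m$ vertices of $T$ have a parent other than $o$, so $h(b)\le m\ell$ in
\eqref{eq:F}. All exponents of $X$ there are thus non-negative. Now write
$X=(X-1)+1$.
\end{proof}

Let $\mathcal C=\{(b,\ell)\in\RR^V\times\RR:0\le b(v)\le\ell\text{ for all }v\}$.
Cut this cone into a fan by the hyperplanes
\begin{equation}\label{eq:hyperplanes}
b(v)+b(w)=b(v')+b(w')\qquad(v,w,v',w'\in V\cup\{o\}),
\end{equation}
omitting trivial equations. Every rational fan has a refinement in which each cone
is spanned by part of a lattice basis \cite[Thm~11.1.9]{CLS}. Let $\Sigma_V$ be
such a refinement.

\begin{proof}[Proof of Corollary~\ref{cor:fan}]
By \eqref{eq:F},
\[
\tilde W_\Gamma(X,Y,Z)=\sum_{(b,\ell)}(1-X^{-1})^{\card{\supp b}}
X^{m\ell+\card b-h(b)}Y^{h(b)}Z^\ell,
\]
summed over the lattice points of $\mathcal C$. Each lattice point lies in the
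relative interior of exactly one $\sigma\in\Sigma_V$. The lattice points in the
relative interior of $\sigma$ are the combinations of its primitive ray generators
with positive integer coefficients, and they all have support $\supp\sigma$.

By \eqref{eq:hyperplanes}, one ordering of the edges of $\Gamma\vee\bullet$ has
non-increasing weights throughout $\sigma$. The greedy tree for this ordering is
optimal on all of $\sigma$, so $h$ is linear on $\sigma$. It remains to sum
geometric series.
\end{proof}

\section{The degrees of class-counting polynomials}\label{s:degrees}

Write $\phi(b)=\card b-h(b)=2\card b-\mu(b)$ and $\eta_\ell=\eta_\ell(\Gamma)$.
Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:bounds}
2^{-n}q^{m\ell+\eta_\ell}\le\kk(\GG_\Gamma(\fO/\fP^\ell))\le(\ell+1)^nq^{m\ell+\eta_\ell}.
\end{equation}
So this class number has degree $m\ell+\eta_\ell$ as a polynomial in $q$, and
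$\eta_1=\eta(\Gamma)$. Taking $U=V$ in Example~\ref{ex:levels}(i) shows that
$\eta_1\ge1$. By \eqref{eq:h}, $\eta_\ell$ is additive over disjoint unions.

\subsection{A minimax theorem and the abscissae of convergence}

By a theorem of Edmonds \cite{Edm71}, $\mathcal F(\Gamma)$ consists of the
$\xi\ge0$ with $\xi(E[U])\le\card U-1$ for all non-empty $U\subset V$. For
$b\in[0,1]^V$, define
\[
\psi(b)=2\card b-n-\max_F\sum_{vw\in F}\bigl(b(v)+b(w)-1\bigr),
\]
where $F\subset E$ runs over forests.

\begin{prop}\label{prop:minimax}
We have $\psi(b)\le\phi(b)\le\pp^*(\Gamma)$ for all $b\in[0,1]^V$, with equality
throughout for some rational $b$. Hence $\eta_\ell\le\ell\pp^*(\Gamma)$ for all
$\ell$, with equality for all multiples of some $d\ge1$.
\end{prop}
\begin{proof}
Let $T$ be a spanning tree of $\Gamma\vee\bullet$ and let $F=T\cap E$. The
$n-\card F$ edges of $T$ at $o$ have weight at most $1$. So $T$ has weight at most
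$n+\sum_{vw\in F}(b(v)+b(w)-1)$, and $\psi(b)\le\phi(b)$.

Next, let $\xi$ attain the minimum defining $\pp^*(\Gamma)$. Put
$\delta_v=1-\frac12\deg_\xi v\ge0$, so that $\sum_v\delta_v=\pp^*(\Gamma)$. Extend
$\xi$ to $\Gamma\vee\bullet$ by $\xi_{ov}=\delta_v$. For $U\subset V$, the sum of
this extension over the edges within $U\cup\{o\}$ is
\[
\xi(E[U])+\sum_{v\in U}\delta_v\le\sum_{v\in U}\bigl(\tfrac12\deg_\xi v+\delta_v\bigr)=\card U,
\]
with equality for $U=V$. By Edmonds's theorem, the extension is a convex
combination of forests of $\Gamma\vee\bullet$. Its entries add up to $n$, so these
forests are spanning trees. Therefore
\[
\mu(b)\ge\sum_{v\in V}(\deg_\xi v+\delta_v)\,b(v)=2\card b-\sum_{v\in V}\delta_vb(v),
\]
and $\phi(b)\le\sum_v\delta_v=\pp^*(\Gamma)$.

Finally, linear programming duality provides rational multipliers $a_v\ge0$ for
the degree constraints such that
\[
n-\pp^*(\Gamma)=\max_{\xi\in\mathcal F(\Gamma)}\Bigl(\xi(E)+\sum_va_v(2-\deg_\xi v)\Bigr)
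=2\card a+\max_F\sum_{vw\in F}(1-a_v-a_w).
\]
Replacing each $a_v$ by $\min(a_v,1)$ does not change the last maximum, because
edges at a vertex with $a_v\ge1$ can be dropped from $F$ without loss. Put
$b(v)=1-\min(a_v,1)$. Then $n-\pp^*(\Gamma)\ge n-\psi(b)$, which forces equality.
The last claim follows since $\phi$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(i)--(ii)]
Proposition~\ref{prop:minimax} shows that $\limsup\eta_\ell/\ell=\pp^*(\Gamma)$.
By \eqref{eq:bounds}, the local abscissa is $m+\pp^*(\Gamma)$. It is a pole by
Pringsheim's theorem, as $\zeta_{\Gamma,\fO}(s)$ is a rational power series in
$q^{-s}$ with non-negative coefficients.

With $d$ as in Proposition~\ref{prop:minimax}, we have
$(\eta_\ell+1)/\ell<(\eta_d+1)/d$ for $\ell>d$. So the supremum
$\beta=\beta(\Gamma)$ is attained. By the Chinese remainder theorem,
$\zeta_{\Gamma,K}(s)$ is the product of the local zeta functions at the non-zero
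primes $\mathfrak p$ of $\mathcal O_K$. For real $s$, it therefore converges if
and only if
\[
\sum_{\mathfrak p}\sum_{\ell\ge1}\kk(\GG_\Gamma(\mathcal O_K/\mathfrak p^\ell))\,q_{\mathfrak p}^{-\ell s}<\infty,
\]
where $q_{\mathfrak p}=\card{\mathcal O_K/\mathfrak p}$. If
$s=m+\beta+\varepsilon$ with $\varepsilon>0$, then \eqref{eq:bounds} bounds each
term by $(\ell+1)^n2^{-(\ell-1)\varepsilon}q_{\mathfrak p}^{-1-\varepsilon}$, and
the sum converges. If $s=m+\beta$, then a level that attains $\beta$ contributes
at least $2^{-n}\sum_{\mathfrak p}q_{\mathfrak p}^{-1}=\infty$.
\end{proof}

\begin{rem}
We have $\eta(\Gamma)\le\pp^*(\Gamma)\le\pp(\Gamma)$. The outer invariants are
NP-hard to compute, but $\pp^*(\Gamma)$ can be found in polynomial time by the
ellipsoid method \cite{GLS81}. The three numbers agree for forests, cographs and
graphs with a Hamiltonian path; see \cite[\S1]{CPR26}. In those cases, the two
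abscissae are $m+\eta(\Gamma)$ and $m+\eta(\Gamma)+1$.
\end{rem}

\begin{ex}
Let $\Gamma$ be a triangle with a leaf attached to each corner. Taking $\xi=1/2$
on the triangle and $\xi=1$ elsewhere shows that $\pp^*(\Gamma)\le3/2$. If $b$ is
$1$ on the triangle and $2$ on the leaves, then $\card b=9$, and $h(b)=6$ by
Example~\ref{ex:levels}(ii). Thus $\pp^*(\Gamma)=3/2$, $\eta_1=1$ and $\eta_2=3$.
It follows that $\beta(\Gamma\oplus\Gamma)=7/2$, so
$\zeta_{\Gamma\oplus\Gamma,K}(s)$ has abscissa $31/2$.
\end{ex}

\subsection{Encoding linear systems}

Let $A$ be an $r\times r'$ matrix over $\NN_0$. Suppose that there are
non-negative rational vectors $x$ and $y$ such that all entries of $Ax$ and of
$y^\top A$ equal $1$. Then $\card x=y^\top Ax=\card y$. Take a set of
\textbf{cells}, of which $A_{ij}$ are assigned to row $i$ and column $j$, and let
$a$ be their total number. Construct a graph $\Gamma_A$ as follows.
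\begin{itemize}
\item Each cell $\omega$ contributes a path on three vertices
$u_\omega,v_\omega,t_\omega$, in this order. Call $u_\omega v_\omega$ its
\textbf{special edge}. For each row, join the paths of its cells into one cycle by
adding an edge from each $t_\omega$ to the vertex $u_{\omega'}$ of the next cell
in a cyclic order.
\item Order the cells of each column linearly. For consecutive cells
$\omega,\omega'$, add a \textbf{link}. This is a path $v_\omega,w,w',u_{\omega'}$
through two new vertices $w$ and $w'$, with a new leaf attached to each of them.
\end{itemize}
There are $N=a-r'$ links and $3a+4N$ vertices.

\begin{lemma}\label{lem:gadget}
We have $\pp^*(\Gamma_A)=N+\card x$. If $d\ge1$ is an integer and $dy$ is
integral, then $\eta_d(\Gamma_A)=d\pp^*(\Gamma_A)$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Choose a random forest in $\Gamma_A$ as follows. From each row
cycle, delete one special edge, where a cell in column $j$ is chosen with
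probability $x_j$. These probabilities add up to $1$ in each row. In each link of
column $j$, delete $ww'$ with probability $x_j$, and otherwise delete both
$v_\omega w$ and $w'u_{\omega'}$.

The expected indicator vector $\xi$ lies in $\mathcal F(\Gamma_A)$. The $2N$
leaves have $\deg_\xi=1$. In column $j$, the vertex $u_\omega$ of the first cell
and the vertex $v_\omega$ of the last cell have $\deg_\xi=2-x_j$. All other
vertices have $\deg_\xi=2$. Hence
$\pp^*(\Gamma_A)\le\frac12\sum_v(2-\deg_\xi v)=N+\card x$.

\emph{Lower bound.} For a cell $\omega$ in row $i$, write $y_\omega=y_i$. Let
$\sigma_\omega$ be the sum of $y_{\omega''}$ over the cells $\omega''$ that precede
$\omega$ in its column. Then $\sigma_\omega+y_\omega\le1$. Define $b$ to be $1$ on
all leaves and all $t_\omega$, and put
\[
b(u_\omega)=1-\sigma_\omega,\qquad b(v_\omega)=\sigma_\omega+y_\omega,\qquad
b(w)=1-\sigma_{\omega'},\qquad b(w')=\sigma_{\omega'},
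\]
where $w,w'$ belong to the link from $\omega$ to $\omega'$.

Call the weight of an edge minus $1$ its \emph{excess}. The three path edges of a
link have excess $0$. Its two leaf edges have non-negative excesses with sum $1$.
In the cycle of row $i$, special edges have excess $y_i$. The other edges of this
cycle have excess $b(u_\omega)$ or $b(v_\omega)$, which is at least $y_i$.

Let $Q$ be the sum of $2b(v)-1$ over the vertices of the row cycles. The total
excess of all edges is $Q+N$. A forest omits an edge of each row cycle, so its
total excess is at most $Q+N-\card y$. The values of $b$ on the four new vertices
of a link add up to $3$, whence $2\card b-n=Q+2N$. Thus
$\psi(b)\ge N+\card y=N+\card x$.

Proposition~\ref{prop:minimax} now gives $\phi(b)=\pp^*(\Gamma_A)=N+\card x$. If
$dy$ is integral, then so is $db$.
\end{proof}

\subsection{Cones, and the values of $\pp^*$ and $\beta$}

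The following can also be read off from the join formula \cite[Thm~A]{joins}.

\begin{lemma}\label{lem:cone}
We have $\pp^*(\Gamma\vee\bullet)=\max(1,\pp^*(\Gamma)-1)$ and
$\beta(\Gamma\vee\bullet)=\max(2,\beta(\Gamma)-1)$.
\end{lemma}
\begin{proof}
We count orthogonal labellings of $\Gamma\vee\bullet$ over $R=\fO/\fP^\ell$. Up to
$\mathrm{GL}_2(R)$, the label of $o$ is $(\pi^j,0)$ for a unique
$j\in\{0,\dots,\ell\}$. The number of labels of this kind is a polynomial in $q$
of degree $2(\ell-j)$. The labels of the vertices in $V$ then have the form
$(x_v,\pi^{\ell-j}y_v)$ with $x_v\in R$ and $y_v\in\fO/\fP^j$. Two such labels are
orthogonal if and only if $x_vy_w\equiv x_wy_v\bmod\fP^j$. This leaves
$q^{n(\ell-j)}P_\Gamma(\fO/\fP^j)$ choices.

By Lemma~\ref{lem:basic} and \eqref{eq:bounds}, $P_\Gamma(\fO/\fP^j)$ has degree
$nj+\eta_j(\Gamma)$. Comparing degrees yields
\[
\eta_\ell(\Gamma\vee\bullet)=\ell+\max_{0\le j\le\ell}\bigl(\eta_j(\Gamma)-2j\bigr),
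\]
where $\eta_0=0$. Both claims follow from this, since
$\pp^*=\sup_{\ell\ge1}\eta_\ell/\ell$ and
$\beta=\sup_{\ell\ge1}(\eta_\ell+1)/\ell$. Indeed, when the resulting numerator is
positive, the best choice of $\ell$ for a given $j$ is $\max(j,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(iii)--(iv)]
Both invariants are rational. As $\eta_1\ge1$, we have $\pp^*\ge1$ and
$\beta\ge2$.

Let $d\ge1$ and apply Lemma~\ref{lem:gadget} to the $1\times1$ matrix $A=(d)$.
Then $\pp^*(\Gamma_A)=d-1+1/d$ and $\eta_d(\Gamma_A)=d\pp^*(\Gamma_A)$. If
$d\nmid\ell$, then $\eta_\ell(\Gamma_A)\le\ell\pp^*(\Gamma_A)-1/d$, because the
left-hand side is an integer. Let $\Gamma$ be the disjoint union of $t\ge d$
copies of $\Gamma_A$. Then $\eta_\ell(\Gamma)+1\le\ell\pp^*(\Gamma)$ whenever
$d\nmid\ell$. Hence
\[
\pp^*(\Gamma)=t(d-1)+\frac td,\qquad \beta(\Gamma)=t(d-1)+\frac{t+1}d.
\]
Let $\rho$ be a rational number with denominator $d$ in the stated range for one
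of the two invariants. For a suitable $t$, that invariant of $\Gamma$ exceeds
$\rho$ by a positive integer. By Lemma~\ref{lem:cone}, taking that many successive
cones gives a connected graph for which it equals $\rho$. This proves (iii).

For (iv), let $A$ be the $r\times r$ matrix with $A_{ii}=2$, $A_{i,i-1}=1$ and all
other entries zero. Put $x_0=0$, $x_i=(1-x_{i-1})/2$ and $y_i=x_{r+1-i}$ for
$1\le i\le r$. These vectors are positive and satisfy the required equations. The
denominator of $x_i$ is $2^i$, so that of $\card x$ is $2^r$. Here $a=3r-1$ and
$N=2r-1$, so $\Gamma_A$ has $17r-7$ vertices.
\end{proof}

\begin{rem}
Exponential growth is the most that can occur in (iv). The function $\phi$ attains
its maximum on $[0,1]^V$ at a vertex of the subdivision by the hyperplanes
\eqref{eq:hyperplanes}. By Cramer's rule and Hadamard's inequality, the
denominator of $\pp^*(\Gamma)$ is at most $4^n$.
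\end{rem}

\section{Non-principal rings}\label{s:wild}

We let $\Lambda$ act on functions of $q$ by substituting $q$ for $X$.

\subsection{Incidence problems}

Let $B$ be a bipartite graph with parts $V_1$ and $V_2$, either of which may be
empty. Let $\Inc_D(B)$ be the function of $q$ which counts the ways of assigning
vectors in $\FF_q^D$ to $V_1$, and linear forms on $\FF_q^D$ to $V_2$, so that the
form vanishes on the vector along each edge. The next lemma is a version of the
classical universality of point-line configurations.

\begin{lemma}\label{lem:staudt}
Let $D\ge3$ and let $S$ be a scheme of finite type over $\ZZ$. Then
$q\mapsto\card{S(\FF_q)}$ lies in the $\Lambda$-span of the functions $\Inc_D(B)$.
\end{lemma}
\begin{proof}
\emph{Reduction to $D=3$.} Given $B$, form $B'$ by adding a new vertex $v_1$ to
$V_1$ and a new vertex $v_2$ to $V_2$. Join $v_1$ to all old vertices of $V_2$,
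and join $v_2$ to all old vertices of $V_1$. Let $B''$ be $B'$ with the edge
$v_1v_2$ added. If a form $\alpha$ does not vanish on a vector $u$, then
$\ker\alpha$ and the annihilator of $u$ are dual spaces of dimension $D-1$. Hence
\begin{equation}\label{eq:reduce}
\Inc_D(B')-\Inc_D(B'')=(q^D-1)(q^D-q^{D-1})\Inc_{D-1}(B).
\end{equation}
The factor on the right is a unit of $\Lambda$, so we may assume that $D=3$.

\emph{Configurations.} A configuration consists of finitely many point symbols and
line symbols, with some pairs declared incident and some declared non-incident.
Realisations in $\mathbf P^2(\FF_q)$ need not be injective. Up to a power of
$q-1$, their number is the number of realisations by non-zero vectors and forms.
Apply inclusion-exclusion to the conditions ``non-zero'' and ``non-incident''.
Setting a vector or form to zero amounts to deleting its symbol. So the number of
realisations lies in the $\Lambda$-span of the $\Inc_3(B)$.

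\emph{Equations.} Stratifying $S$, we may assume that it is affine. Write each
defining equation as $f=g$, where $f$ and $g$ have coefficients in $\NN_0$.
Introduce a variable for each intermediate result in the evaluation of $f$ and
$g$. Then $S(\FF_q)$ is in bijection with the solutions of a fixed system of
equations $c=a+b$ and $c=ab$, where each of $a,b,c$ is a variable, $0$ or $1$.

Start with points $P_1,\dots,P_4$ and lines $L_1,L_2,L_3$. Declare $P_i$ and $L_j$
incident if $i\le3$ and $i\ne j$, and non-incident otherwise. The group
$\mathrm{PGL}_3(\FF_q)$ acts simply transitively on the realisations of this
configuration. We may thus take
\[
P_1=(1:0:0),\quad P_2=(0:1:0),\quad P_3=(0:0:1),\quad P_4=(1:1:1),
\]
with $L_3$ as the line at infinity. Write $(a,b)$ for $(a:b:1)$.

Adding a symbol for the join of two distinct points, or for the intersection of
two distinct lines, does not change the number of realisations. Add the diagonal
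$P_3P_4$ and its intersection $J$ with $L_3$. For each variable $a$, add a point
on the diagonal and not on $L_3$. This point is $(a,a)$ for an arbitrary value of
$a$. The constants $0$ and $1$ are represented by $P_3$ and $P_4$. Any point
$(a,b)$ can now be constructed as the intersection of the line through $(a,a)$ and
$P_2$ with the line through $(b,b)$ and $P_1$.

To impose $c=a+b$, declare $(b,c)$ incident with the line through $(0,a)$ and $J$.
To impose $c=ab$, declare $(b,c)$ incident with the line through $(0,0)$ and
$(1,a)$. In all these steps, the points joined and the lines intersected are
distinct for all values of the variables. The final configuration thus has
$q^3(q^2-1)(q^3-1)\,\card{S(\FF_q)}$ realisations, and the factor in front is a
unit of $\Lambda$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:wild} and Corollary~\ref{cor:dichotomy}}

Let $(R,\fm)$ range over the finite local Gorenstein rings of length $\ell$ and
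embedding dimension $e\ge2$, and let $q=\card{R/\fm}$. Put $\fs_1=(0:\fm)$ and
$\fs_2=(0:\fm^2)$. In such a ring, $\card{(0:I)}=\card R/\card I$ for each ideal
$I$; see \cite[\S3.2]{BH}. Hence $\fs_2/\fs_1$ has dimension $e$. Multiplication
gives a pairing
\begin{equation}\label{eq:pairing}
\fm/\fm^2\times\fs_2/\fs_1\longrightarrow\fs_1\approx\FF_q.
\end{equation}
Its right kernel is zero by the definition of $\fs_1$, so it is perfect. We will
isolate this pairing by attaching graphs and interpolating, a standard device in
counting complexity (cf.\ \cite{DG00}).

A rooted graph defines a function of pairs $(R,u)$ with $u\in R^2$, namely the
number of its orthogonal labellings that send the root to $u$. Let $\mathcal A$ be
the $\Lambda$-span of these functions. A single vertex gives the constant $1$.
Gluing two graphs at their roots multiplies their functions, so $\mathcal A$ is a
$\Lambda$-algebra. Attaching a new root to the old one by an edge shows that
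$\mathcal A$ is closed under the operator
\[
(\partial f)(u)=\sum_{u':\,\det(u,u')=0}f(u').
\]

\begin{lemma}\label{lem:indicators}
The indicator functions $f_1$ of $\fm\times\fm$ and $f_2$ of $\fs_2\times\fs_2$
belong to $\mathcal A$.
\end{lemma}
\begin{proof}
Suppose that $f\in\mathcal A$ only takes values in $\{q^0,\dots,q^{2\ell}\}$. The
indicator function of the condition $f=q^j$ is
$\prod_{i\ne j}(f-q^i)/(q^j-q^i)$, where $0\le i\le2\ell$. It lies in
$\mathcal A$, because each $X^j-X^i$ is a unit of $\Lambda$. So does the indicator
function of any condition $f\ge q^j$.

Let $I_u$ be the ideal generated by the two entries of $u$. The map
$u'\mapsto\det(u,u')$ sends $R^2$ onto $I_u$, and it sends $\fm\times\fm$ onto
$\fm I_u$. Thus $(\partial1)(u)=q^{2\ell}/\card{I_u}$. This is at least
$q^{\ell+1}$ if and only if $u\in\fm\times\fm$. Hence $f_1\in\mathcal A$.

Likewise, $(\partial f_1)(u)=q^{2\ell-2}/\card{\fm I_u}$. This is at least
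$q^{2\ell-3}$ if and only if $\card{\fm I_u}\le q$. As $R$ is Gorenstein, the
latter condition is equivalent to $\fm I_u\subset\fs_1$, that is, to
$I_u\subset\fs_2$. Hence $f_2\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $B$ be a non-empty bipartite graph with parts $V_1$ and $V_2$. Consider
\[
\sum_u\ \prod_{v\in V_1}f_1(u_v)\prod_{v\in V_2}f_2(u_v),
\]
summed over the orthogonal labellings $u$ of $B$ over $R$. Expand $f_1$ and $f_2$
by Lemma~\ref{lem:indicators}, and attach the corresponding rooted graphs to the
vertices of $B$. This writes the sum as a $\Lambda$-linear combination of numbers
$P_\Theta(R)$. The graphs and coefficients do not depend on $R$.

On the other hand, by \eqref{eq:pairing}, the determinant induces a perfect
pairing between the $2e$-dimensional spaces $(\fm/\fm^2)^{\oplus2}$ and
$(\fs_2/\fs_1)^{\oplus2}$. Since $\card{\fm^2}=q^{\ell-1-e}$ and $\card{\fs_1}=q$,
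the sum equals
\[
q^{2(\ell-1-e)\card{V_1}+2\card{V_2}}\Inc_{2e}(B).
\]
By Lemma~\ref{lem:basic}, $\Inc_{2e}(B)$ therefore lies in the $\Lambda$-span of
the class numbers $\kk(\GG_\Theta(R))$. The same holds for empty $B$, as
$\kk(\GG_\bullet(R))=q^\ell$. Now apply Lemma~\ref{lem:staudt} with $D=2e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The ring $R_f$ is free over $R$ and local, with maximal ideal $\fm R_f$ and
residue field $\FF_{q^f}$. So it is Gorenstein, with the same length and embedding
dimension as $R$. If $R$ is a principal ideal ring, then
Theorem~\ref{thm:formula} gives polynomiality.

Otherwise, apply Theorem~\ref{thm:wild} to $S=\Spec\FF_{q^2}$. If all the class
numbers were polynomials in $q^f$, then $\card{S(\FF_{q^f})}$ would be a rational
function of $q^f$. But this number vanishes exactly when $f$ is odd.
\end{proof}

\begin{rem}\label{rem:baer}
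Let $A=\ZZ[s,t]/(s^2,t^2)$. The commutator map $A^V\times A^V\to A^E$ is an
alternating map $\ZZ^{4n}\times\ZZ^{4n}\to\ZZ^{4m}$. It defines a Baer group scheme
$G$ in the sense of \cite[\S2.4]{cico}. The groups $G(\FF_q)$ and
$\GG_\Gamma(A\otimes\FF_q)$ have the same commutator map, and hence the same class
number. Theorem~\ref{thm:wild} thus turns the congruences for class numbers in
\cite[Thm~A]{density} into equalities, with coefficients in $\Lambda$ in place of
$\ZZ[X^{\pm1}]$.
\end{rem}

\begin{rem}\label{rem:square}
If $\fm^2=0$, then $P_\Gamma(R)$ is a polynomial in $q$ for fixed $e$. To see
this, fix the set $U$ of vertices with unimodular labels, and fix the partition of
$U$ according to the images of these labels in $\mathbf P^1(\FF_q)$. The labels on
each component of $\Gamma[U]$ span a common line in $R^2$, so the number of
choices on $U$ is a polynomial in $q$. Labels outside $U$ are automatically
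orthogonal to each other. A vertex outside $U$ has $q^{2e}$, $q^e$ or $1$ possible
labels, according as its neighbours meet zero, one or several blocks of the
partition.

A local ring of length at most $3$ is a principal ideal ring or satisfies
$\fm^2=0$. So $\FF_q[s,t]/(s^2,t^2)$ has the least length at which polynomiality
can fail.
\end{rem}

\section{Enumerating characters}\label{s:chars}

Let $N_i(\Gamma)$ be the function of $q$ which counts the alternating $V\times V$
matrices of rank $2i$ over $\FF_q$ with zero entries at all non-adjacent pairs.
For odd $q$, the following is a case of \cite[Thm~B]{OV15}.

\begin{lemma}\label{lem:ch}
For all $q$, we have $\ch(\Gamma,i;q)=q^{n-2i}N_i(\Gamma)$.
\end{lemma}
\begin{proof}
Let $G=\GG_\Gamma(\FF_q)$ and fix a non-trivial additive character $\theta$ of
$\FF_q$. The characters of the central subgroup $\FF_q^E$ are the maps
$z\mapsto\theta(y\cdot z)$ with $y\in\FF_q^E$. Let $M(y)$ be the alternating matrix
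with entries $y_{vw}$ for $vw\in E$, $v<w$, and with zeros at non-adjacent pairs.

Let $\chi$ be an irreducible character of $G$ lying over the character given by
$y$. An element $(x,z)$ acts as a scalar in the corresponding representation if
and only if $\theta(xM(y)x'^\top)=1$ for all $x'$, that is, if and only if
$xM(y)=0$. These elements form a subgroup with abelian quotient, so its index is
$\chi(1)^2$ by \cite[Thm~2.31]{Isa76}. Hence $\chi(1)=q^i$, where $2i$ is the rank
of $M(y)$. The squares of the degrees of all such $\chi$ add up to
$\card{G:\FF_q^E}=q^n$, so there are $q^{n-2i}$ of them.
\end{proof}

Endow $\FF_q^{2d}$ with a symplectic form. Let $H_d(\Gamma)$ count the maps
$V\to\FF_q^{2d}$ under which adjacent vertices receive perpendicular vectors. Let
$\bar\Gamma$ be the complement of $\Gamma$.

\begin{lemma}\label{lem:gram}
We have $H_d(\bar\Gamma)=\sum_{i}g_{n,d,i}(q)N_i(\Gamma)$, summed over
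$0\le i\le\min(d,n/2)$, for certain polynomials $g_{n,d,i}\in\ZZ[X]$.
\end{lemma}
\begin{proof}
Sort the maps by their Gram matrices. After a change of basis in $\FF_q^V$, a map
with a given Gram matrix of rank $2i$ consists of $i$ mutually perpendicular
hyperbolic pairs and $n-2i$ pairwise perpendicular vectors in their complement.
There are $\prod_{j=d-i+1}^d(q^{2j}-1)q^{2j-1}$ choices for the pairs. Choose the
remaining vectors one at a time. If those chosen so far span a space of dimension
$j$, then $q^j$ choices preserve this dimension and $q^{2(d-i)-j}-q^j$ choices
increase it. The total is therefore a polynomial in $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chars}]
(i) Clearly $\ch(\Gamma,0;q)=q^n$, and $\ch(\Gamma,1;q)=0$ if $n=1$. Let $n\ge2$
and let $\bar m=\binom n2-m$. By Lemma~\ref{lem:basic},
$H_1(\bar\Gamma)=P_{\bar\Gamma}(\FF_q)=q^{n-\bar m}f_{\bar\Gamma}(q)$. The proof
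of Lemma~\ref{lem:gram} gives $g_{n,1,0}(q)=q^{n+1}+q^n-q$ and
$g_{n,1,1}(q)=q^3-q$. Hence
\[
\ch(\Gamma,1;q)=q^{n-2}\,\frac{q^{n-\bar m}f_{\bar\Gamma}(q)-q^{n+1}-q^n+q}{q^3-q}.
\]
This rational function is integer-valued at all prime powers, so it is a
polynomial.

(ii) Let $\mathcal M$ be the $\Lambda$-span of the functions $\ch(\Theta,i;q)$,
where $\Theta$ ranges over all graphs. It contains each $N_i(\Theta)$ by
Lemma~\ref{lem:ch}. Writing $\mathrm K_2$ for a single edge, we have
\[
N_j(\Theta\oplus\mathrm K_2)=N_j(\Theta)+(q-1)N_{j-1}(\Theta).
\]
So $\mathcal M$ contains $N_j(\Theta)$ for all $j\le i$. Since $i\ge2$,
Lemma~\ref{lem:gram} shows that it contains each $H_2(\Theta)$.

Let $B$ be bipartite, and let $B'$ and $B''$ be as in \eqref{eq:reduce}. The
symplectic form identifies $\FF_q^4$ with its dual, so $H_2(B')=\Inc_4(B')$ and
$H_2(B'')=\Inc_4(B'')$. By \eqref{eq:reduce}, $\mathcal M$ contains $\Inc_3(B)$.
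Lemma~\ref{lem:staudt} completes the proof.
\end{proof}

\end{document}
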